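\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\ceil}[1]{\lceil{#1}\rceil}

\begin{document}

\title{Fast Fingerprints from a Subfield}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the fingerprinting theorem of Bachrach and Porat. The theorem states that the Jaccard similarity of two streams can be estimated with accuracy $\epsilon$ and failure probability $\delta$ from fingerprints of $O(\frac{1}{\epsilon^2}\log\frac{1}{\delta})$ bits, one bit per hash function, and that a stream of $b$ items can be fingerprinted in time $O((b+\frac{1}{\epsilon^2})\log\frac{1}{\epsilon}\log\frac{1}{\delta})$. The original proof finds the small hash values of an item by a recursion on modular arithmetic progressions. We index the hashes by elements of a subfield, and the recursion becomes one linear equation. The original proof also imports Indyk's theorem on min-wise independence and a high-moment tail bound. We replace both by one inclusion--exclusion estimate.
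\end{abstract}

\section{Introduction}
\label{sec:intro}

A standard way to compare massive data sets is to apply many hash functions to each set and remember which item is minimal under each of them. Under a random hash, two sets $A,B$ have the same minimal item with probability equal to their Jaccard similarity $J=\frac{|A\cap B|}{|A\cup B|}$~\cite{broder,bcfm}. Done directly, this takes $k$ evaluations per item for $k$ hashes. Bachrach and Porat~\cite{bp,bp13} reduced the cost per item to $O(\log k)$, using explicit pseudo-random hashes and keeping a \emph{single bit} for each (see also~\cite{lk}). Their fingerprint consists of $O(\log\frac1\delta)$ blocks of $k=O(\frac{1}{\epsilon^2})$ bits. A block for $b$ items takes time $O((b+k)\log k)$, and two fingerprints give $J$ up to $\pm\epsilon$ with probability $1-\delta$.

Their hashes are $h_i=f+ig$, where $f,g$ are random polynomials modulo a prime, and the proof has three substantial parts. Indyk's theorem~\cite{indyk} shows that the minimal item is nearly uniform. A high-moment tail bound, also from~\cite{indyk}, shows that its hash value is small. Finally, a Euclid-like recursion based on~\cite{pt} finds the small terms of the progression $h_0(x),\ldots,h_{k-1}(x)$, and a variance calculation bounds their total number.

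Other fast sketches have been found since. Bottom-$k$ samples need only constant independence~\cite{fps}, and Thorup~\cite{thorup} gave a simple analysis of them, but they store $k$ items rather than $k$ bits. Fast similarity sketching~\cite{dkt}, which extends one permutation hashing~\cite{loz}, has the better expected time $O(b+k\log k)$. Its short analysis assumes fully random hashing, and its explicit version rests on the theory of mixed tabulation~\cite{dkrt}. One can also obtain $J$ from estimates of $|A|$, $|B|$ and $|A\cup B|$, as in~\cite{lnsw}, which moves the work into a space-optimal sketch for distinct elements.

Our contribution is a proof of the Bachrach--Porat theorem (Theorem~\ref{thm:main}) that uses only finite fields and the inequalities of Bonferroni, Markov and Hoeffding. We keep their composition $f+ig$, their search for values below a threshold, and their estimator. There are two changes. First, we take $i$ from a \emph{subfield}. The leading digit of $h_i(x)$ is then an affine function of $i$, so one division finds the hash that gives $x$ a prescribed leading digit. This removes the recursion, and makes the bound on the running time deterministic. Second, we prove only a \emph{lower} bound on the probability that a given item is minimal and has a small value. These lower bounds add up to nearly $1$, so they control both the bias and the size of the minimum. The calculation is the inclusion--exclusion step of Indyk's argument (see~\cite{chlw} for a recent treatment). The rest of that argument, which deals with large hash values, is not needed.

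\subsection{Preliminaries}

We write $[n]=\{0,\ldots,n-1\}$. Items come from a universe $[u]$, all sets of items are nonempty, and $0<\epsilon,\delta\le\frac12$.

\begin{definition}
A random function is \emph{$s$-wise independent} if its values at any $s$ or fewer distinct points are independent and uniform in its range.
\end{definition}

By interpolation, a uniformly random polynomial of degree at most $d$ over a finite field is $(d+1)$-wise independent.

As in~\cite{bp}, a field is fixed in advance, and word operations and field operations have unit cost. Our field has characteristic two, and its elements have $O(\log\frac{u}{\epsilon})$ bits.\footnote{We only add and multiply. Addition is exclusive or. Multiplication is bilinear over $GF(2)$, so a machine lacking it can cut each factor into $s=O(1)$ pieces and add up $s^2$ entries of fixed tables of size $O(N^{2/s})$, where $N$ is the size of the field. A table is likewise proposed in~\cite{bp} for the inversion needed there.}

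\section{A Family of Hashes Indexed by a Subfield}
\label{sec:family}

Let $k=\ceil{8.02/\epsilon^2}$ be the number of hashes. Let $q=2^\ell$ be the least power of two with $q\ge 400k$, let $N$ be the least power of $q$ with $N\ge qu$, and let $d=11\ell$. Thus $q=O(\frac1{\epsilon^2})$ and $\ell,d=O(\log\frac1\epsilon)$.

Let $F$ be the field with $N$ elements, and $K$ its subfield with $q$ elements. Fix a basis of $K$ over $GF(2)$, and a basis of $F$ over $K$ whose last vector is $1$. An element of $K$, which we call a \emph{digit}, is then a string of $\ell$ bits, read as a number in $[q]$. An element of $F$ is a string of digits, read in base $q$ as a number in $[N]$. We use these numbers to order $F$, and to regard $[k]$ as a subset of $K$ and $[u]$ as a subset of $F$.

For $z\in F$, let $\lambda(z)\in K$ be its leading digit, and let $\sigma(z)$ be $1$ if its last bit is $0$ and $-1$ otherwise. Coordinates are linear, so with sums and products taken in the field,
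\begin{equation}
\label{eq:linear}
\lambda(z+iz')=\lambda(z)+i\lambda(z') \quad (i\in K),
\qquad
\sigma(z+z')=\sigma(z)\sigma(z').
\end{equation}

The \emph{seed} consists of two polynomials $f,g$ over $F$ of degree at most $d$ and two elements $\alpha,\beta\in F$, all uniform and independent. For $i\in[k]$ put
\[
h_i=f+ig,\qquad \alpha_i=\alpha+i\beta,\qquad \phi_i(x)=\sigma(\alpha_i x).
\]
The hash $h_i$ selects an item, and $\phi_i$ shortens it to one bit.

\begin{lemma}[Independent Pairs]
\label{lem:pairs}
For $i\ne j$, the four objects $h_i,\alpha_i,h_j,\alpha_j$ are uniform and independent. Also, $h_i$ is independent of $g$.
\end{lemma}
\begin{proof}
The maps $(z,z')\mapsto(z+iz',z+jz')$ and $(z,z')\mapsto(z+iz',z')$ are bijections of $F^2$. Apply them to $(\alpha,\beta)$ and to each pair of corresponding coefficients of $f,g$. \qed
\end{proof}

Let $X$ be a set of $n$ items. We say that $x\in X$ \emph{wins $X$ under $h_i$} if $h_i(x)<\ell N/n$ and $h_i(x)<h_i(y)$ for every other $y\in X$. There is at most one winner.

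\begin{lemma}[Winning Probability]
\label{lem:win}
Each $x\in X$ wins $X$ under $h_i$ with probability at least $\frac1n(1-\frac3q)$.
\end{lemma}
\begin{proof}
Let $t=\min(N,\ceil{\ell N/n})$, so that the hash values below $\ell N/n$ are $0,\ldots,t-1$. Put $\tau=t/N$. Then $n\tau\le2\ell$ and $(1-\tau)^n\le e^{-\ell}$.

Fix an integer $1\le v\le t$ and condition on $h_i(x)=v-1$. Each of the $n-1$ events $h_i(y)<v$, for $y\in X\setminus\{x\}$, has probability $p=v/N$, and any $d$ or fewer of them are independent. Let $P_v$ be the probability that none occurs, that is, that $x$ wins. By the Bonferroni inequalities, $P_v$ lies between the partial sums of $\sum_{j\ge0}(-1)^j\binom{n-1}{j}p^j$ that end at $j=d-1$ and at $j=d$. So does $(1-p)^{n-1}$, which is the corresponding probability for fully independent events. Hence
\[
|P_v-(1-p)^{n-1}|\le\binom{n-1}{d}p^d\le\Big(\frac{en\tau}{d}\Big)^d\le\Big(\frac{2e}{11}\Big)^d\le2^{-d}.
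\]
As $(1-p)^{n-1}$ is nonincreasing, $\frac1N\sum_{v=0}^{t}(1-\frac vN)^{n-1}\ge\int_0^\tau(1-p)^{n-1}\,\mathrm{d}p$. The term $v=0$ contributes $\frac1N$, so $x$ wins with probability
\begin{align*}
\frac1N\sum_{v=1}^tP_v
&\ge\int_0^\tau(1-p)^{n-1}\,\mathrm{d}p-\frac1N-\tau2^{-d}\\
&=\frac1n\Big(1-(1-\tau)^n-\frac nN-n\tau2^{-d}\Big).
\end{align*}
Each of the three terms subtracted in the last line is at most $2^{-\ell}=\frac1q$. \qed
\end{proof}

\section{Estimating Similarity Using the Subfield Hashes}
\label{sec:estimate}

Let $\mu_i(X)$ be the item of $X$ that minimizes $h_i$, with ties broken in favor of the smaller item. The \emph{block} of $X$ is the list of $k$ bits $\phi_i(\mu_i(X))$, $i\in[k]$. For sets $A,B$ with similarity $J$, we compare their blocks under the same seed:
\[
Z_i=\phi_i(\mu_i(A))\cdot\phi_i(\mu_i(B)),\qquad Y=\frac1k\sum_{i\in[k]}Z_i .
\]

\begin{theorem}[Bias of One Bit]
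\label{thm:bias}
$|E(Z_i)-J|\le\frac3q$.
\end{theorem}
\begin{proof}
Fix $h_i$, and let $x=\mu_i(A)$ and $y=\mu_i(B)$. By~\eqref{eq:linear}, $Z_i=\sigma(\alpha_i(x+y))$. If $x=y$ this is $1$. Otherwise $\alpha_i(x+y)$ is uniform in $F$, and $Z_i$ has mean $0$. So $E(Z_i)$ is the probability that $\mu_i(A)=\mu_i(B)$, or equivalently that $\mu_i(A\cup B)\in A\cap B$.

An item that wins $A\cup B$ equals $\mu_i(A\cup B)$. Summing Lemma~\ref{lem:win} over the items of $A\cap B$ gives $E(Z_i)\ge(1-\frac3q)J$. Summing it over the other items of $A\cup B$ gives $1-E(Z_i)\ge(1-\frac3q)(1-J)$. \qed
\end{proof}

Averaging and taking medians now work as in~\cite{ams,bp}. The two routine calculations are in the appendix.

\begin{theorem}[Accuracy of One Block]
\label{thm:block}
$\Pr(|Y-J|>\epsilon)\le\frac18$.
\end{theorem}

\paragraph{Raising the Confidence}
The full fingerprint consists of $m=\ceil{4\ln\frac1\delta}$ blocks with independent seeds, and our estimate $\hat J$ is the median of the $m$ values of $Y$. We leave room for each of the two blocks in a comparison to be computed incorrectly with probability $\frac1{100}$.

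\begin{theorem}[Accuracy of the Median]
\label{thm:median}
If each of $m$ independent estimates misses $J$ by more than $\epsilon$ with probability at most $\frac18+\frac2{100}$, then their median does so with probability at most $\delta$.
\end{theorem}

\section{Computing the Fingerprint by Division}
\label{sec:fast}

View the values $h_i(x)$ as a matrix, with a row for each $i\in[k]$ and a column for each of the $n$ items $x\in X$. We want the minimum of every row. By Lemma~\ref{lem:win} it is very likely to have a small leading digit, so we visit only such entries. Given $x$, let $a=\lambda(f(x))$ and $c=\lambda(g(x))$. By~\eqref{eq:linear} the leading digit of $h_i(x)$ is $a+ic$. Thus if $c\neq0$, then for every digit $v$,
\begin{equation}
\label{eq:solve}
\lambda(h_i(x))=v\quad\Longleftrightarrow\quad i=(v-a)\,c^{-1}.
\end{equation}
The procedure below solves this equation for the smallest $r$ digits,\footnote{The digits play the role of the rounds in~\cite{dkt,ertl}, where an item chooses its next row at random.} where
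\[
r=\min\Big(q,\Big\lceil\frac{q\ell}{\min(n,q)}\Big\rceil\Big).
\]
It skips the columns with $c=0$. Pairs are compared lexicographically.

\medskip
\noindent $\textit{compute-block}(X,f,g,\alpha,\beta)$:
\begin{enumerate}
\item Set $M_i=(\infty,0)$ for all $i\in[k]$.
\item For each $x\in X$:
  \begin{enumerate}
  \item Evaluate $f(x)$ and $g(x)$, and let $a$ and $c$ be their leading digits.
  \item If $c=0$, go to the next item. Otherwise compute $c^{-1}=c^{q-2}$.
  \item For each digit $v\in[r]$:
    \begin{enumerate}
    \item Let $i=(v-a)c^{-1}$.
    \item If $i\in[k]$, set $M_i=\min\{M_i,\ (f(x)+ig(x),\,x)\}$.
    \end{enumerate}
  \end{enumerate}
\item For each $i\in[k]$, output $\phi_i$ of the second entry of $M_i$.
\end{enumerate}

\begin{theorem}[Computing One Block]
\label{thm:time}
The procedure always runs in time $O((n+\frac1{\epsilon^2})\log\frac1\epsilon)$. With probability at least $\frac{99}{100}$ it finds all $k$ items $\mu_i(X)$, and so outputs the block of $X$.
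\end{theorem}
\begin{proof}
With Horner's rule and repeated squaring, an item costs $O(\ell+r)$ operations. Since $nr\le n+\ell\max(n,q)$, the total is $O((n+q)\ell)$.

Fix a row $i$. Summing Lemma~\ref{lem:win} over $X$ shows that there is a winner $x$ under $h_i$, except with probability at most $\frac3q$. The winner is determined by $h_i$, which is independent of $g$. So the probability that there is a winner and it has $\lambda(g(x))=0$ is at most $\frac1q$. Outside these two events, $x$ is not skipped. The leading digit of $h_i(x)$ is less than $q\ell/n$, because $h_i(x)<\ell N/n$, and so it belongs to $[r]$. By~\eqref{eq:solve} the pair $(h_i(x),x)$ is offered to $M_i$. Every pair offered to $M_i$ has the form $(h_i(y),y)$ with $y\in X$, so the pair of $x=\mu_i(X)$ is the one kept. By the union bound, some row fails with probability at most $\frac{4k}{q}\le\frac1{100}$. \qed
\end{proof}

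\begin{theorem}[Bachrach--Porat]
\label{thm:main}
Using a shared seed of $O(\log\frac1\epsilon\log\frac1\delta)$ field elements, any stream of $b$ items can be mapped to a fingerprint of $\ceil{4\ln\frac1\delta}\cdot\ceil{8.02/\epsilon^2}$ bits, one per hash, in one pass and in worst-case time
\[
O\Big(\log\frac1\delta\,\Big(b\log\frac1\epsilon+\frac1{\epsilon^2}\log\frac1\epsilon\Big)\Big).
\]
For any two streams whose item sets have Jaccard similarity $J$, the estimate $\hat J$ obtained from their fingerprints satisfies $\Pr(|\hat J-J|\le\epsilon)\ge1-\delta$.
\end{theorem}
\begin{proof}
Run $m$ copies of the procedure side by side, each with its own seed of $2d+4$ field elements. By Theorems~\ref{thm:block} and~\ref{thm:time}, the estimate from each pair of computed blocks misses $J$ by more than $\epsilon$ with probability at most $\frac18+\frac2{100}$, so Theorem~\ref{thm:median} applies. Theorem~\ref{thm:time} gives the running time when the items are distinct and their number is known. Section~\ref{sec:stream} removes both assumptions. \qed
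\end{proof}

\subsection{Handling Streams of Unknown Length}
\label{sec:stream}

The procedure needs to know only $\min(n,q)$, and processing an item twice changes nothing. We therefore collect the arriving items in a balanced search tree, at cost $O(\ell)$ each, until the tree holds $q$ distinct items or the stream ends. At that point $\min(n,q)$ is known, and we process the stored items in time $O(q\ell)$ per block. If the stream continues then $r=\ell$, so each further arrival costs $O(\ell)$ per block. The total is $O((b+q)\ell)$ per block. The working memory for all blocks together is $O(mk)$ field elements.

\section{Conclusions}
\label{sec:conclusions}

We have proved the theorem of Bachrach and Porat from one linear equation and one inclusion--exclusion estimate, with the same fingerprint length and the same asymptotic running time. The procedure finds the minimal items themselves, under $k$ pairwise independent random polynomials. Like the original, it can therefore serve other fingerprints built from minimal items. One question remains. When $n\ge q\ell$ we have $r=1$, so each item visits at most one row, and the time goes into evaluating $f,g$ and inverting $c$. The inverses in $K$ can be tabulated. Can $f$ and $g$ be replaced by functions with constant evaluation time, while keeping a proof this short?

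\begin{thebibliography}{99}

\bibitem{ams}
N.~Alon, Y.~Matias, and M.~Szegedy.
\newblock The space complexity of approximating the frequency moments.
\newblock {\em Journal of Computer and System Sciences}, 58(1):137--147, 1999.

\bibitem{bp}
Y.~Bachrach and E.~Porat.
\newblock Fast pseudo-random fingerprints.
\newblock arXiv:1009.5791, 2010.

\bibitem{bp13}
Y.~Bachrach and E.~Porat.
\newblock Sketching for big data recommender systems using fast pseudo-random fingerprints.
\newblock In {\em ICALP}, 2013.

\bibitem{broder}
A.Z. Broder.
\newblock On the resemblance and containment of documents.
\newblock In {\em Compression and Complexity of Sequences}, pages 21--29, 1997.

\bibitem{bcfm}
A.Z. Broder, M.~Charikar, A.M. Frieze, and M.~Mitzenmacher.
\newblock Min-wise independent permutations.
\newblock {\em Journal of Computer and System Sciences}, 60(3):630--659, 2000.

\bibitem{chlw}
X.~Chen, S.~Huang, X.~Li, and H.~Wang.
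\newblock Bounded independence for $k$-min-wise hashing: Tight bounds and limitations of structured hashing.
\newblock arXiv:2607.27157, 2026.

\bibitem{dkrt}
S.~Dahlgaard, M.B.T. Knudsen, E.~Rotenberg, and M.~Thorup.
\newblock Hashing for statistics over $k$-partitions.
\newblock In {\em FOCS}, 2015. arXiv:1411.7191.

\bibitem{dkt}
S.~Dahlgaard, M.B.T. Knudsen, and M.~Thorup.
\newblock Fast similarity sketching.
\newblock In {\em FOCS}, pages 663--671, 2017. Full version, with J.B.T. Houen, arXiv:1704.04370.

\bibitem{ertl}
O.~Ertl.
\newblock SuperMinHash -- a new minwise hashing algorithm for Jaccard similarity estimation.
\newblock arXiv:1706.05698, 2017.

\bibitem{fps}
G.~Feigenblat, E.~Porat, and A.~Shiftan.
\newblock Even better framework for min-wise based algorithms.
\newblock arXiv:1102.3537, 2011.

\bibitem{hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
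\newblock {\em Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{indyk}
P.~Indyk.
\newblock A small approximately min-wise independent family of hash functions.
\newblock {\em Journal of Algorithms}, 38(1):84--90, 2001.

\bibitem{lk}
P.~Li and A.C. K\"onig.
\newblock b-Bit minwise hashing.
\newblock In {\em WWW}, pages 671--680, 2010.

\bibitem{loz}
P.~Li, A.~Owen, and C.-H. Zhang.
\newblock One permutation hashing.
\newblock In {\em NIPS}, 2012.

\bibitem{lnsw}
Y.P. Liu, H.-A. Nguyen, N.G. Singer, and D.P. Woodruff.
\newblock Streaming complexity separations for dense and sparse graphs.
\newblock arXiv:2605.09814, 2026.

\bibitem{pt}
A.~Pavan and S.~Tirthapura.
\newblock Range-efficient counting of distinct elements in a massive data stream.
\newblock {\em SIAM Journal on Computing}, 37(2):359--379, 2007.

\bibitem{thorup}
M.~Thorup.
\newblock Bottom-$k$ and priority sampling, set similarity and subset sums with minimal independence.
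\newblock In {\em STOC}, 2013. arXiv:1303.5479.

\end{thebibliography}

\section{Appendix: Proofs}

Theorem~\ref{thm:block} (Accuracy of One Block).
\begin{proof}
Each $Z_i\in\{-1,1\}$ is a function of $(h_i,\alpha_i)$. By Lemma~\ref{lem:pairs} the $Z_i$ are pairwise independent, so $\mathrm{Var}(Y)\le\frac1k$. With Theorem~\ref{thm:bias} and $q\ge400k$ we get
\[
E\big((Y-J)^2\big)\le\frac1k+\Big(\frac3q\Big)^2\le\frac{1.001}{k}\le\frac{\epsilon^2}{8}.
\]
Now apply Markov's inequality to $(Y-J)^2$. \qed
\end{proof}

\noindent Theorem~\ref{thm:median} (Accuracy of the Median).
\begin{proof}
Hoeffding's inequality~\cite{hoeffding} says that, for $s>0$, a sum of $m$ independent $\{0,1\}$ variables exceeds its mean by $sm$ or more with probability at most $e^{-2s^2m}$. The expected number of estimates that miss is at most $0.145m$, and the median misses only if at least $m/2$ of them do. Taking $s=0.355$ bounds the probability of this by $e^{-m/4}\le\delta$. \qed
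\end{proof}

\end{document}
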